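\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{On avoidable digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A digraph $F$ is avoidable if, for every $k$, every digraph with sufficiently large minimum outdegree has a subdigraph with minimum outdegree at least $k$ that contains no copy of $F$. Motivated by Thomassen's 1983 conjecture on subgraphs of large girth, Christoph, Janzer, Petrova and Steiner asked in [arXiv:2510.11311] which digraphs are avoidable. They showed that the orientations of $C_3$ and $C_5$ are avoidable, and that oriented trees and one-directed complete bipartite digraphs are not.

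This note gives the complete answer: $F$ is avoidable if and only if some oriented cycle of $F$ has different numbers of forward and backward arcs. For one direction we show that minimum outdegree $O(g^4k)$ forces a spanning subdigraph with minimum outdegree $k$ that has no such cycle of length at most $g$. For the other direction we give a construction resembling one of Bai and Manoussakis.
\end{abstract}

\section{Introduction}

All digraphs considered here are finite and have no loops or parallel arcs, but they may have 2-cycles. A digraph whose minimum outdegree is mentioned is understood to be non-empty. Undefined terms follow \cite{BG}.

A recurring question in extremal graph theory is whether a large degree can be retained while a prescribed subgraph is destroyed. The best known instance was proposed by Thomassen in 1983.

\begin{conjecture}[Thomassen \cite{T83}]\label{conj}
For all $k$ and $g$ there is an integer $d$ such that every graph with minimum degree at least $d$ has a subgraph with minimum degree at least $k$ and girth at least $g$.
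\end{conjecture}

K\"uhn and Osthus \cite{KO} proved the case $g=6$. Christoph, Janzer, Petrova and Steiner \cite{CJPS} began a systematic study of the directed setting. They call a digraph $F$ \emph{avoidable} if for every $k$ there is an integer $d$ such that every digraph with minimum outdegree at least $d$ has an $F$-free subdigraph with minimum outdegree at least $k$. Here \emph{$F$-free} means having no subdigraph isomorphic to $F$. We write $d_F(k)$ for the least such $d$.

\begin{problem}[Christoph, Janzer, Petrova and Steiner \cite{CJPS}]\label{prob}
Which digraphs are avoidable?
\end{problem}

Dellamonica, Koubek, Martin and R\"odl \cite{DKMR} had shown in 2011 that directed cycles are avoidable. It is proved in \cite{CJPS} that all orientations of $C_3$ and $C_5$ are avoidable. It is also proved there that oriented trees are not avoidable, and neither are complete bipartite graphs with all edges directed from one side to the other. The same paper solves the version of Problem \ref{prob} in which the host digraph is regular. The case of general odd cycles was left open. One cannot deal with it by passing to a bipartite subdigraph, since Thomassen \cite{T85} constructed digraphs with arbitrarily large minimum outdegree and no even directed cycle.

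The difficulty with general hosts is that an outdegree condition places no limit on indegrees. Bai and Manoussakis \cite{BM} exploited this to disprove conjectures on disjoint cycles and on long paths. In their examples a small set of vertices meets every directed cycle, and the required outdegree is supplied by large independent sets, each attached to its own part of the small set. Cheng and Keevash \cite{CK} later used several layers of such sets.

In this note we solve Problem \ref{prob}. To obtain all the non-avoidable digraphs, we give a construction resembling that of \cite{BM}. We keep only $d$ vertices that meet every directed cycle, and we build the acyclic remainder so that it excludes every possible $F$-free subdigraph. To show that all other digraphs are avoidable, we introduce vertex weights that separate the arcs responsible for such large indegrees from the other arcs.

\section{Main results}

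An \emph{oriented cycle} of a digraph is a cycle of its underlying multigraph, so a directed 2-cycle is an oriented cycle. It is \emph{balanced} if a traversal of it uses equally many arcs forwards and backwards. A \emph{height function} of $F$ is a map $\eta:V(F)\to\mathbb{Z}$ such that $\eta(y)=\eta(x)+1$ for every arc $xy$. A digraph has a height function exactly when all its oriented cycles are balanced. Indeed, define $\eta$ along a spanning forest, and note that each remaining arc closes an oriented cycle with the forest.

\begin{theorem}\label{thm:main}
A digraph $F$ is avoidable if and only if it has no height function. Moreover, if $F$ is avoidable and has $p$ vertices, then $d_F(k)\le 2048(p+1)^4k$ for every $k\ge1$.
\end{theorem}

The positive half comes from a statement about homomorphisms. A \emph{homomorphism} from $H$ to $Q$ is a map $\varphi:V(H)\to V(Q)$ that sends arcs to arcs. A digraph is \emph{primitive} if it is strongly connected and the lengths of its directed cycles have greatest common divisor 1.

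\begin{theorem}\label{thm:hom}
Let $Q$ be a primitive digraph on $n$ vertices and let $k\ge1$. Every digraph with minimum outdegree at least $128n^4k$ has a spanning subdigraph with minimum outdegree at least $k$ that admits a homomorphism to $Q$.
\end{theorem}

In particular, the directed analogue of Conjecture \ref{conj} is true for unbalanced cycles, with a polynomial bound.

\begin{corollary}\label{cor:short}
Let $g\ge2$ and $k\ge1$. Every digraph with minimum outdegree at least $2048(g+1)^4k$ has a spanning subdigraph with minimum outdegree at least $k$ in which every oriented cycle of length at most $g$ is balanced.
\end{corollary}

\begin{proof}
Let $Q$ consist of two directed cycles of lengths $g+1$ and $g+2$ with exactly one common vertex. Then $Q$ is primitive and has $2g+2$ vertices. Take the subdigraph $H$ and the homomorphism $\varphi$ given by Theorem \ref{thm:hom}. Let $C$ be an oriented cycle of $H$ of length at most $g$. The image of $C$ has at most $g$ arcs, so it is an oriented forest and has a height function $\eta$. Then $\eta\circ\varphi$ is a height function of $C$, and hence $C$ is balanced.
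\end{proof}

For the negative half, let $B(h,k)$ be the digraph formed by disjoint sets $K_1,\ldots,K_h$ of size $k$, with all arcs from $K_i$ to $K_{i+1}$ for $1\le i<h$.

\begin{theorem}\label{thm:con}
For all integers $d\ge k\ge2$ and $h\ge2$ there is a digraph $D$, with all outdegrees equal to $d$, such that every subdigraph of $D$ with minimum outdegree at least $k$ contains $B(h,k)$.
\end{theorem}

Theorem \ref{thm:main} decides the status of every orientation of a cycle.

\begin{corollary}\label{cor:cycles}
An orientation of a cycle is avoidable if and only if it is not balanced. In particular, every orientation of an odd cycle is avoidable.
\end{corollary}

The two balanced orientations of $C_4$ are both contained in $B(3,2)$. So by Theorem \ref{thm:con} they cannot be avoided even for $k=2$.

\medskip\noindent
\textbf{Remark 1.}
Primitivity is necessary in Theorem \ref{thm:hom}, even for $k=1$ and for subdigraphs that need not be spanning. This follows from a known type of example, see \cite{T85,DMMS}. Suppose that $Q$ has $n$ vertices and no primitive strong component. Then the length of every non-trivial closed directed walk of $Q$ has a factor between 2 and $n$. Take a complete $d$-ary out-tree of depth $d\cdot n!$, and add arcs from each leaf to its ancestors at distances $n!,2\cdot n!,\ldots,d\cdot n!$. All outdegrees equal $d$. A directed cycle, followed from its vertex nearest to the root, runs down to a leaf and must then close at once. Its length is therefore congruent to 1 modulo $n!$, so it has no homomorphism to $Q$.

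\medskip
Several ingredients of our proofs are borrowed. The random labeling modulo $m$ in Claim \ref{cl:label} is that of Alon and Linial \cite{AL}. Our weights are a variant of the Perron vectors used for majority colorings, for example in \cite{KS}. The recursion in Section \ref{sec:con}, which omits one member of a family at a time, is the interpolation argument of Baker and Pixley \cite{BP} for near-unanimity operations.

Theorem \ref{thm:hom} is proved in Section \ref{sec:hom}, and Theorems \ref{thm:con} and \ref{thm:main} in Section \ref{sec:con}. We write $x\to y$, and say that $x$ \emph{dominates} $y$, if $xy$ is an arc. The set of outneighbors of $x$ in a digraph $G$ is denoted by $N_G^+(x)$, and we put $N_G^+(x)=\emptyset$ if $x\notin V(G)$. Walks are directed and may repeat vertices.

\section{Proof of Theorem \ref{thm:hom}}\label{sec:hom}

We use the following standard results.

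\begin{lemma}[Wielandt \cite{W}]\label{lem:W}
In a primitive digraph on $n$ vertices, for any two vertices $a,b$ (possibly equal) and any $s\ge(n-1)^2+1$, there is a walk of length exactly $s$ from $a$ to $b$.
\end{lemma}

\begin{lemma}[Chernoff bound and Local Lemma, see \cite{AS}]\label{lem:prob}
(1) A binomial random variable with mean $\mu$ is less than $\mu/2$ with probability at most $e^{-\mu/8}$.
(2) Consider finitely many events, each of probability at most $q$ and each mutually independent of all but at most $\Delta$ of the others. If $eq(\Delta+1)\le1$, then with positive probability none of them occurs.
\end{lemma}

A primitive digraph without loops has at least three vertices, so $n\ge3$. Put
$$
s=n^2,\qquad d=128n^4k .
$$
Let $D$ be the given digraph. After deleting arcs we may assume that every vertex has outdegree exactly $d$. Fix a directed cycle $(c_0,c_1,\ldots,c_{m-1},c_0)$ of $Q$, with indices in $\mathbb{Z}_m$. Note that $m\le n$.

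We shall map most vertices of $D$ to this cycle by a random labeling. The exceptions are the vertices for which the Local Lemma cannot be used, which choose their images greedily, and the vertices shortly before them, which interpolate between the two rules.

For a vertex $y$ of $D$, let $\pi(y)$ be the sum of $(2d)^{-|W|}$ over all walks $W$ that end at $y$. Here $|W|$ is the length of $W$, and the walk of length 0 is included. The sum converges, because $D$ has exactly $|V(D)|d^j$ walks of length $j$. Sorting the walks by their last arc gives
\begin{equation}\label{eq:pi}
\pi(y)=1+\frac1{2d}\sum_{x\to y}\pi(x).
\end{equation}
In particular,
\begin{equation}\label{eq:drop}
\pi(y)>\frac{\pi(x)}{2d}\qquad\text{for every arc } xy .
\end{equation}
Call an arc $xy$ \emph{steep} if $\pi(y)>(2d)^s\pi(x)$, and \emph{flat} otherwise.

\begin{claim}\label{cl:flat}
Every vertex is the head of at most $(2d)^{s+1}$ flat arcs.
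\end{claim}

\begin{proof}
Each flat arc $xy$ contributes at least $\pi(y)/(2d)^{s+1}$ to the right-hand side of (\ref{eq:pi}).
\end{proof}

Let $V_0$ be the set of vertices that are tails of more than $d/2$ steep arcs. For $x\in V_0$, let $M(x)$ be the set of heads of these arcs.

\begin{claim}\label{cl:label}
There is a labeling $\ell:V(D)\to\mathbb{Z}_m$ such that every vertex $x\notin V_0$ has at least $d/(4m)$ outneighbors $y$ with $\ell(y)=\ell(x)+1$.
\end{claim}

\begin{proof}
Choose the labels independently and uniformly at random. For $x\notin V_0$, let $U(x)$ be the set of heads of the flat arcs leaving $x$, so that $|U(x)|\ge d/2$. Let $E_x$ be the event that fewer than $d/(4m)$ vertices of $U(x)$ have label $\ell(x)+1$. Given $\ell(x)$, the number of such vertices is binomial with mean at least $d/(2m)$. By Lemma \ref{lem:prob} (1),
$$
\Pr(E_x)\le e^{-d/(16m)}\le e^{-8n^3k}.
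$$
The event $E_x$ is determined by the labels on $U(x)\cup\{x\}$, a set of at most $d+1$ vertices. By Claim \ref{cl:flat}, each vertex lies in at most $1+(2d)^{s+1}$ of these sets. So in Lemma \ref{lem:prob} (2) we may take $\Delta$ with
$$
e(\Delta+1)\le e(d+1)\bigl(1+(2d)^{s+1}\bigr)\le(2d)^{s+3}.
$$
Since $n\ge3$, we have $s+3\le2n^2$ and $\ln(2d)=4\ln(4n)+\ln k\le4nk$. Hence $(2d)^{s+3}\le e^{8n^3k}$, and some labeling avoids all the events $E_x$.
\end{proof}

Fix such a labeling. For $x\notin V_0$, let $M(x)$ be the set of outneighbors $y$ of $x$ with $\ell(y)=\ell(x)+1$. Then $|M(x)|\ge d/(4m)\ge32n^3k$. For $j=1,\ldots,s$ in turn, define
$$
V_j=\{x\notin V_0\cup\cdots\cup V_{j-1}:\ |M(x)\cap V_{j-1}|\ge nk\},
$$
and let $V_\infty$ consist of all remaining vertices. A vertex $x\in V_\infty$ has fewer than $nk$ members of $M(x)$ in each of $V_0,\ldots,V_{s-1}$. Therefore
\begin{equation}\label{eq:inf}
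|M(x)\cap(V_s\cup V_\infty)|\ge32n^3k-snk\ge k\qquad\text{for every }x\in V_\infty .
\end{equation}

By Lemma \ref{lem:W}, for all $a,b\in V(Q)$ we can fix a walk of length $s$ from $a$ to $b$ in $Q$. We number its vertices backwards:
$$
a=W_{a,b}(s)\to W_{a,b}(s-1)\to\cdots\to W_{a,b}(0)=b .
$$
For $x\in V_j$ with $0\le j\le s$, put $a(x)=c_{\ell(x)-s+j}$.

\begin{claim}\label{cl:maps}
There are maps $\sigma:V_0\cup\cdots\cup V_s\to V(Q)$ and $\varphi:V(D)\to V(Q)$ with the following properties.
\begin{itemize}
\item[(a)] If $x\in V_\infty$, then $\varphi(x)=c_{\ell(x)}$.
\item[(b)] If $x\in V_j$ with $0\le j\le s$, then $\varphi(x)=W_{a(x),\sigma(x)}(j)$.
\item[(c)] If $x\in V_j$ with $1\le j\le s$, then $\sigma(x)$ is a most frequent value of $\sigma$ on $M(x)\cap V_{j-1}$.
\item[(d)] If $x\in V_0$, then $\sigma(x)$ dominates, in $Q$, a most frequent value of $\varphi$ on $M(x)$.
\end{itemize}
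\end{claim}

\begin{proof}
Define $\varphi$ on $V_\infty$ by (a). For $x\in V_j$ with $0\le j\le s$, put $\rho(x)=(2d)^{-j}\pi(x)$. We treat these vertices in non-increasing order of $\rho$. At each vertex we choose $\sigma(x)$ by (c) or (d), and then define $\varphi(x)$ by (b). It remains to check that the values needed in (c) and (d) are known by then.

In (c), every $y\in M(x)\cap V_{j-1}$ satisfies, by (\ref{eq:drop}),
$$
\rho(y)=(2d)^{-j+1}\pi(y)>(2d)^{-j}\pi(x)=\rho(x).
$$
In (d), every $y\in M(x)$ is the head of a steep arc from $x$. So either $y\in V_\infty$, or
$$
\rho(y)\ge(2d)^{-s}\pi(y)>\pi(x)=\rho(x).
$$
In each case $y$ has already been treated. Finally, the choice in (d) is possible because every vertex of $Q$ has an inneighbor.
\end{proof}

Let $H$ be the spanning subdigraph of $D$ formed by the arcs $xy$ for which $\varphi(x)\to\varphi(y)$ in $Q$. Then $\varphi$ is a homomorphism from $H$ to $Q$, so the next claim completes the proof.

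\begin{claim}\label{cl:deg}
Every vertex $x$ has outdegree at least $k$ in $H$.
\end{claim}

\begin{proof}
Suppose that $x\in V_0$. Then $\varphi(x)=\sigma(x)$ by (b). A most frequent value of $\varphi$ on $M(x)$ is taken at least $d/(2n)\ge k$ times, and by (d) it is dominated by $\varphi(x)$.

Suppose next that $x\in V_j$ with $1\le j\le s$. By (c) and the definition of $V_j$, at least $k$ vertices $y\in M(x)\cap V_{j-1}$ have $\sigma(y)=\sigma(x)$. For each of them $\ell(y)=\ell(x)+1$, and so $a(y)=a(x)$. By (b), $\varphi(x)$ and $\varphi(y)$ are the vertices numbered $j$ and $j-1$ on the same walk. Hence $xy$ is an arc of $H$.

Finally, suppose that $x\in V_\infty$. Every $y\in V_s\cup V_\infty$ has $\varphi(y)=c_{\ell(y)}$, by (a) and by (b) with $j=s$. Thus each of the vertices $y$ counted in (\ref{eq:inf}) satisfies $\varphi(x)=c_{\ell(x)}\to c_{\ell(x)+1}=\varphi(y)$.
\end{proof}

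\section{Proofs of Theorems \ref{thm:con} and \ref{thm:main}}\label{sec:con}

\begin{proof}[\bf Proof of Theorem \ref{thm:con}]
We first build an acyclic digraph $T$ with layers $L_0,\ldots,L_h$. The layer $L_0$ has $d$ vertices. For $i=1,\ldots,h$ and for every $d$-subset $S$ of $L_{i-1}$, take a new independent set $Y_S$ of $d\cdot2^{d^2}$ vertices, each of which dominates exactly the vertices of $S$. Let $L_i$ be the union of these sets $Y_S$.

Call a subdigraph $G$ of $T$, possibly empty, \emph{admissible} if it is $B(h,k)$-free and each of its vertices outside $L_0$ has outdegree at least $k$ in $G$. Let $\mathcal F$ be the family of all admissible subdigraphs. Every subset of $L_0$ forms an admissible subdigraph without arcs, so $|\mathcal F|\ge2^d>d$.

\begin{claim}\label{cl:miss}
For any $G_1,\ldots,G_d\in\mathcal F$ there is a $d$-subset of $L_h$ that is disjoint from all of $V(G_1),\ldots,V(G_d)$.
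\end{claim}

\begin{proof}
We choose $d$-sets $S_i\subseteq L_i$, starting with $S_0=L_0$. Given $S_{i-1}$, assign to each $v\in Y_{S_{i-1}}$ the sequence
$$
\bigl(N^+_{G_1}(v),\ldots,N^+_{G_d}(v)\bigr)
$$
of subsets of $S_{i-1}$. There are at most $2^{d^2}$ such sequences. Hence some $d$ vertices of $Y_{S_{i-1}}$ receive the same one, and we let $S_i$ consist of them.

Suppose that a vertex of $S_h$ belongs to some $G_j$. It has at least $k$ outneighbors in $G_j$, so there is a $k$-set $K_1\subseteq S_{h-1}\cap V(G_j)$. Assume that a $k$-set $K_i\subseteq S_{h-i}\cap V(G_j)$ has been found, where $i<h$. Its vertices lie outside $L_0$, and they all have the same outneighborhood in $G_j$. This outneighborhood contains a $k$-set $K_{i+1}\subseteq S_{h-i-1}\cap V(G_j)$. The sets $K_1,\ldots,K_h$ obtained in this way form a copy of $B(h,k)$ in $G_j$, a contradiction. So $S_h$ is the required set.
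\end{proof}

We now extend $T$ to the digraph $D$. For every proper subfamily $\mathcal G$ of $\mathcal F$ with $|\mathcal G|\ge d$, add a new vertex $v_{\mathcal G}$. For every $\mathcal G\subseteq\mathcal F$ with $|\mathcal G|\ge d$, including $\mathcal F$ itself, define a set $N(\mathcal G)$ of $d$ vertices as follows.
\begin{itemize}
\item If $|\mathcal G|=d$, let $N(\mathcal G)\subseteq L_h$ be a set given by Claim \ref{cl:miss} for the members of $\mathcal G$.
\item If $|\mathcal G|>d$, choose distinct $G_1,\ldots,G_d\in\mathcal G$ and let
$N(\mathcal G)=\{v_{\mathcal G\setminus\{G_i\}}:1\le i\le d\}$.
\end{itemize}
Let each $v_{\mathcal G}$ dominate all vertices of $N(\mathcal G)$, and let each vertex of $L_0$ dominate all vertices of $N(\mathcal F)$. Every vertex of $D$ now has outdegree $d$. An arc leaving $v_{\mathcal G}$ enters either $L_h$ or a vertex indexed by a smaller family. It follows that $D-L_0$ is acyclic.

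Suppose that $D$ has a $B(h,k)$-free subdigraph $H$ with minimum outdegree at least $k$. Let $G$ consist of the vertices and arcs of $H$ that belong to $T$. All arcs of $D$ leaving a vertex of $L_1\cup\cdots\cup L_h$ are arcs of $T$, so $G\in\mathcal F$.

\begin{claim}\label{cl:one}
If $G\in\mathcal G\subseteq\mathcal F$ and $|\mathcal G|\ge d$, then $H$ contains at most one vertex of $N(\mathcal G)$.
\end{claim}

\begin{proof}
We use induction on $|\mathcal G|$. If $|\mathcal G|=d$, then $N(\mathcal G)$ is a subset of $V(T)$ that is disjoint from $V(G)$, and hence from $V(H)$.

Let $|\mathcal G|>d$, and let $G_1,\ldots,G_d$ be the members used to define $N(\mathcal G)$. For every $i$ with $G_i\ne G$ we have $G\in\mathcal G\setminus\{G_i\}$. By induction, at most one outneighbor of $v_{\mathcal G\setminus\{G_i\}}$ lies in $H$. Since $k\ge2$, the vertex $v_{\mathcal G\setminus\{G_i\}}$ does not lie in $H$. At most one index $i$ has $G_i=G$, and the claim follows.
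\end{proof}

By Claim \ref{cl:one} with $\mathcal G=\mathcal F$, each vertex of $L_0$ has at most one outneighbor in $V(H)$. Hence no vertex of $L_0$ lies in $H$. Then $H$ is acyclic, and so it has a vertex of outdegree 0, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Let $F$ have $p$ vertices. Suppose first that $F$ has no height function. Then $F$ contains an unbalanced oriented cycle, whose length is between 2 and $p$. The subdigraph given by Corollary \ref{cor:short} with $g=p$ has no such cycle, so it is $F$-free. Thus $F$ is avoidable and $d_F(k)\le2048(p+1)^4k$.

Suppose now that $F$ has a height function. On each component of the underlying graph its values form an interval of at most $p$ integers. After shifting them on each component, we may assume that all values lie in $\{1,\ldots,p\}$. Hence $F$ is a subdigraph of $B(k,k)$, where $k=\max\{2,p\}$. By Theorem \ref{thm:con}, for every $d\ge k$ there is a digraph with minimum outdegree $d$ in which every subdigraph with minimum outdegree at least $k$ contains $F$. Thus $F$ is not avoidable.
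\end{proof}

\end{document}
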